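\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint,geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cH}{\mathcal H}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}

\begin{document}
\title{Partial regularity for all steady weak solutions of the
nematic liquid crystal flow in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that in dimension three (i) every $H^1$ weak solution of the steady
simplified Ericksen--Leslie system is smooth outside a closed set of zero
one-dimensional Hausdorff measure; and (ii) every weakly harmonic map into $S^2$
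that is critical for volume preserving deformations of the domain is stationary.
No energy inequality, smallness, or restriction on the range of the director is
assumed.
\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^3$ be open and $F\in C^\infty(\Omega,\R^3)$. A steady flow of
a nematic liquid crystal under the body force $F$ is described by
\begin{align}
u\cdot\nabla u-\Delta u+\nabla P&=-\dv(\nabla d\odot\nabla d)+F,\label{el1}\\
\dv u&=0,\label{el2}\\
u\cdot\nabla d&=\Delta d+|\nabla d|^2d.\label{el3}
\end{align}
Here $u:\Omega\to\R^3$ is the velocity, $P$ is the pressure, $d:\Omega\to S^2$ is
the director, and $(\nabla d\odot\nabla d)_{ij}=\partial_id\cdot\partial_jd$. This
is the time independent form of Lin's simplification \cite{Lin} of the
Ericksen--Leslie equations.

When the constraint $|d|=1$ is replaced by a Ginzburg--Landau penalty, Lin--Liu
\cite{LL} proved a partial regularity theorem for the evolution problem, modeled on
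that of Caffarelli--Kohn--Nirenberg \cite{CKN}. With the constraint, Lin--Lin--Wang
\cite{LLW} constructed partially regular solutions in dimension two, and Lin--Wang
\cite{LW2} constructed weak solutions in dimension three for directors in a
hemisphere. The survey \cite[Question 2.2]{LW1} asks for partial regularity in
dimension three within suitably restricted classes of weak solutions. To our
knowledge this has remained open even for steady solutions. The regularity criteria
of Jarr\'in \cite{Ja} and the rigidity theorems of Bang--Wang \cite{BW} for the
steady system assume Morrey bounds or small scale invariant bounds.

The difficulty is already present when $u=0$ and $F=0$. Then (\ref{el3}) says that
$d$ is weakly harmonic, and Rivi\`ere \cite{Ri} showed that a weakly harmonic map
from $B^3$ to $S^2$ can be discontinuous everywhere. Partial regularity holds for
minimizing maps by Schoen--Uhlenbeck \cite{SU}, and for stationary maps by Evans
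\cite{Ev} and Bethuel \cite{Be}. Stationarity means that
\[
\dv S(\nabla d)=0,\qquad
S(\nabla d):=\nabla d\odot\nabla d-\tfrac12|\nabla d|^2I,
\]
and it is used to obtain the monotonicity in $r$ of
\[
\Theta(x,r):=\frac1r\int_{B_r(x)}|\nabla d|^2 .
\]
Equation (\ref{el1}) says only that $\dv S(\nabla d)$ is a gradient. The resulting
pressure enters the monotonicity formula without a sign. It is a singular integral
of an $L^1$ function, so it is not known beforehand to be integrable, and it scales
exactly like the energy density. When $u\ne0$ there is also a viscous stress, which
is only in $L^2$.

We show that the steady problem has a positive answer with no restriction on the
class of weak solutions.

\begin{Definition}
A pair $(u,d)\in H^1_\loc(\Omega,\R^3)\times H^1_\loc(\Omega,S^2)$ is a weak
solution of (\ref{el1})--(\ref{el3}) if (\ref{el2}) and (\ref{el3}) hold in the
sense of distributions, and
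\[
\int(\nabla u-u\otimes u-\nabla d\odot\nabla d):\nabla X=\int F\cdot X
\]
for all $X\in C_c^\infty(\Omega,\R^3)$ with $\dv X=0$.
\end{Definition}

\begin{Theorem}[partial regularity]\label{steady}
For every weak solution $(u,d)$ of (\ref{el1})--(\ref{el3}) there is a relatively
closed set $\Sigma\subset\Omega$ with $\cH^1(\Sigma)=0$ such that
$(u,d)\in C^\infty(\Omega\setminus\Sigma)$.
\end{Theorem}

The solution $u=0$, $d=x/|x|$ shows that $\Sigma$ can be nonempty. The proof uses
very little about the fluid. We consider any $d\in H^1_\loc(\Omega,S^2)$ that
satisfies, in the sense of distributions,
\begin{align}
&\Delta d+|\nabla d|^2d=\tau,&&
|\tau|\le|b||\nabla d|+|f|,\quad b\in L^6_\loc,\ f\in L^2_\loc,\label{H1}\\
&\dv\big(S(\nabla d)+qI-G\big)=0,&&
G\in L^2_\loc(\Omega,\R^{3\times3}),\quad q\in\mathcal D'(\Omega).\label{H2}
\end{align}

\begin{Theorem}[pressure estimate and almost monotonicity]\label{main}
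Assume (\ref{H1})--(\ref{H2}). Then $q\in L^1_\loc(\Omega)$. For every compact
subset of $\Omega$ there are $C,r_0>0$ such that, for $x$ in this subset and
$0<\rho\le r\le r_0$,
\begin{equation}\label{mono}
\inf_{c\in\R}\frac1r\int_{B_r(x)}|q-c|\le Cr^{1/64},\qquad
\Theta(x,\rho)\le C\big(\Theta(x,r)+r^{1/64}\big).
\end{equation}
Moreover, $d$ is locally H\"older continuous outside a relatively closed set of
$\cH^1$ measure zero.
\end{Theorem}

We record two further consequences. The first identifies the unforced equilibria of
the liquid crystal flow with the stationary harmonic maps.

\begin{Theorem}[volume preserving variations]\label{static}
Let $d\in H^1_\loc(\Omega,S^2)$ be weakly harmonic. If
$\int S(\nabla d):\nabla X=0$ for all divergence free
$X\in C_c^\infty(\Omega,\R^3)$, then the same holds for all
$X\in C_c^\infty(\Omega,\R^3)$.
\end{Theorem}

\begin{Theorem}[flows without inertia]\label{stokes}
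Let $u\in L^2(0,T;H^1(\Omega))$ and $d\in L^2(0,T;H^1(\Omega,S^2))$ solve
\[
-\Delta u+\nabla P=-\dv(\nabla d\odot\nabla d),\quad \dv u=0,\quad
d_t+u\cdot\nabla d=\Delta d+|\nabla d|^2d
\]
in the sense of distributions, with
$\Delta d+|\nabla d|^2d\in L^2(\Omega\times(0,T))$. Then for almost every $t$ the
map $d(\cdot,t)$ is locally H\"older continuous outside a relatively closed set of
$\cH^1$ measure zero.
\end{Theorem}

We do not treat the evolution problem with inertia, or regularity in time.

The main task is to show that the oscillation of $q$ is smaller than the energy by
a power of the radius. We compare the values of $q$ at two points by testing
(\ref{H2}) with a vector field supported in a thin tube around the segment joining
them. The cutoff is allowed to vary only on planes along which $d$ is locally close
to a constant. The error caused by the elastic stress crossing the side of the tube
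is then of higher order. The viscous stress is handled by averaging over the two
endpoints. This bounds the oscillation of $q$ on most of each cube, and Lerner's
formula \cite{Le,Hy} converts these bounds into an $L^1$ estimate.

Several known ideas enter. The conservation law for sphere valued maps and its
Hardy space structure are as in \cite{He,CLMS,Ev}. The divergence form in Lemma
\ref{divform} and the iteration in Lemma \ref{holder} follow Chang--Wang--Yang
\cite{CWY}. Replacing an average of $d$ by a nearest point of the target is the
standard device for maps of small mean oscillation; see \cite{BN} and
\cite[Lemma 2.1]{Wa}. Negative powers of a maximal function are used as weights in
\cite{BDS}. The gain from averaging over segments is the computation behind
velocity averaging \cite{GLPS}.

Section 2 collects preliminary facts. Theorem \ref{main} is proved in Section 3,
and Theorems \ref{steady}, \ref{static} and \ref{stokes} are deduced in Section 4.

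\section{Preliminary results}

Throughout Sections 2 and 3 we assume (\ref{H1})--(\ref{H2}). In particular
$\tau\in L^{3/2}_\loc$. The two equations are invariant under rotations and under
the scaling
\begin{equation}\label{scale}
(d,\tau,G,q)\mapsto(d,r^2\tau,r^2G,r^2q)(x_0+r\,\cdot\,),
\end{equation}
which preserves the $L^{3/2}$ norm of $\tau$.

We write $(\nabla X)_{ij}=\partial_jX_i$. For a matrix $A$ with columns $A_i$, put
$S(A)_{ij}=A_i\cdot A_j-\frac12|A|^2\delta_{ij}$, and let $S(A,A')$ be the
associated symmetric bilinear map. We denote by $M$ the Hardy--Littlewood maximal
operator and by $\Delta^{-1}$ the Newtonian potential. Fix a radial function
$0\le\eta\in C_c^\infty(B_1)$ with $\int\eta=1$, and put
$\eta_\rho=\rho^{-3}\eta(\cdot/\rho)$. Constants implied by $\lesssim$ are absolute
unless stated otherwise.

Let $J_i=d\times\partial_id$. Testing (\ref{H1}) with $\varphi\times d$ gives the
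conservation law $\dv J=d\times\tau$.

\begin{Lemma}\label{divform}
For every $a\in\R^3$ we can write
\[
\Delta d=\dv Z+\tau',\qquad |Z|\lesssim|d-a||\nabla d|,\qquad|\tau'|\le|\tau|.
\]
\end{Lemma}

\begin{proof}
Let $p\in S^2$ be a point nearest to $a$, and put $w=d-p$. Since $|a-p|\le|a-d|$,
we have $|w|\le2|d-a|$. Using $d\cdot\partial_id=0$, we get
\[
\partial_id=(p\cdot\partial_id)p+(p\times\partial_id)\times p
=\big[-(w\cdot\partial_id)p-(w\times\partial_id)\times p\big]+J_i\times p .
\]
Let $Z_i$ be the bracket and $\tau'=(d\times\tau)\times p$, and take the divergence.
\end{proof}

\begin{Lemma}\label{W21}
We have $d\in W^{2,1}_\loc(\Omega)$. Put $m:=|\nabla d|^2+|\nabla^2d|$. If
$B_{2r}(x)\Subset\Omega$, then
\[
\frac1r\int_{B_r(x)}m\lesssim1+\Theta(x,2r)+\|\tau\|_{L^{3/2}(B_{2r}(x))}.
\]
\end{Lemma}

\begin{proof}
We may take $B_r(x)=B_1$. Extend $d|_{B_2}$ to $\tilde d:\R^3\to\R^3$, constant
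outside $B_3$, with comparable Dirichlet energy. By \cite{CLMS}, the Jacobians
$Y_{ij}=2\partial_i\tilde d\times\partial_j\tilde d$ belong to the Hardy space with
norm $\lesssim\Theta(0,2)$. In $B_2$ we have $\partial_iJ_j-\partial_jJ_i=Y_{ij}$.
Hence
\[
J_j-\partial_j\Delta^{-1}(1_{B_2}d\times\tau)-\sum_i\partial_i\Delta^{-1}Y_{ij}
\]
is harmonic in $B_2$. The two potentials are bounded in $W^{1,1}(B_2)$ by
$C\|\tau\|_{L^{3/2}(B_2)}$ and $C\Theta(0,2)$. The harmonic function is controlled
in $W^{1,1}(B_1)$ by its norm in $L^1(B_2)$. This bounds $J$ in $W^{1,1}(B_1)$, and
the lemma follows from $\partial_id=J_i\times d$.
\end{proof}

We next describe the pressure. For a compactly supported matrix field $Y\in L^1$,
let $\cR Y$ be the distribution $\Delta^{-1}\dv\dv Y$. If
$\zeta\in C_c^\infty(\Omega)$, then by (\ref{H2})
\begin{equation}\label{rep}
q=\cR(\zeta G)-\cR(\zeta S(\nabla d))+\text{a harmonic function}
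\end{equation}
in the interior of $\{\zeta=1\}$. The operator $\nabla^2\Delta^{-1}$ maps $C^{1/2}$
functions with a fixed compact support boundedly into $L^\infty$, so $q$ acts on
such functions. By mollification,
\begin{equation}\label{test}
\int\big(S(\nabla d)-G\big):\nabla X+\langle q,\dv X\rangle=0
\end{equation}
whenever $X$ has compact support in $\Omega$ and both $X$ and $\dv X$ are Lipschitz.

By Calder\'on--Zygmund theory \cite[Chapter I]{St}, $\eta_\rho*\cR Y$ converges
almost everywhere as $\rho\to0$, and the limit $\bar\cR Y$ defines an operator of
weak type $(1,1)$. Hence
\[
\bar q(x):=\lim_{\rho\to0}(\eta_\rho*q)(x)
\]
exists almost everywhere. The following form of a classical fact about singular
integrals allows us to work with $\bar q$.

\begin{Lemma}\label{ident}
If $\bar q$ is integrable on an open set $V\Subset\Omega$, then $q=\bar q$ in
$\mathcal D'(V)$.
\end{Lemma}

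\begin{proof}
By (\ref{rep}) it suffices to prove the same for $\cR Y$. Let
$Y=Y'_\lambda+Y''_\lambda$ be the Calder\'on--Zygmund decomposition at height
$\lambda$. Let $\varepsilon_\lambda$ be the integral of $|Y|$ over the selected
cubes, and let $O_\lambda$ be the union of their fourfold dilates. Then
$\varepsilon_\lambda\to0$ as $\lambda\to\infty$, and
\[
\|Y'_\lambda\|_2^2\lesssim\lambda\|Y\|_1,\qquad
\lambda|O_\lambda|+\|Y''_\lambda\|_1
+\int_{\R^3\setminus O_\lambda}|\bar\cR Y''_\lambda|\lesssim\varepsilon_\lambda .
\]
In particular
$\int_{O_\lambda}|\cR Y'_\lambda|\lesssim(\varepsilon_\lambda\|Y\|_1)^{1/2}$. For
$\varphi\in C_c^\infty(V)$ we obtain
\[
\int_{\R^3\setminus O_\lambda}\varphi\,\bar\cR Y
=\int Y'_\lambda:\nabla^2\Delta^{-1}\varphi+o(1)
=\langle\cR Y,\varphi\rangle+o(1).
\]
The left side tends to $\int\varphi\,\bar\cR Y$, because $|O_\lambda|\to0$.
\end{proof}

Finally we recall two results from harmonic analysis. If $\varphi\in L^1(\R^3)$,
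then $1+(M\varphi)^{2/3}$ is an $A_1$ weight with an absolute constant \cite{CR}.
Its reciprocal is therefore an $A_2$ weight, and by \cite[Chapter V]{St}
\begin{equation}\label{weight}
M\text{ and the Riesz transforms are bounded on }
L^2\Big(\frac{dx}{1+(M\varphi)^{2/3}}\Big),\text{ uniformly in }\varphi.
\end{equation}
For a measurable function $\varphi$ on a cube $Q\subset\R^3$, put
\[
\osc(\varphi;Q)=\inf\big\{\alpha\ge0:\
|\{x\in Q:|\varphi(x)-c|>\alpha\}|<\tfrac1{32}|Q|\text{ for some }c\in\R\big\}.
\]

\begin{Lemma}[Lerner \cite{Le}, in the form given by Hyt\"onen \cite{Hy}]\label{lerner}
Let $\varphi$ be measurable and finite almost everywhere on a cube $Q_0$. There are
$c\in\R$, a family $\mathcal S$ of dyadic subcubes of $Q_0$, and pairwise disjoint
sets $E_Q\subset Q$ with $|E_Q|\ge\frac12|Q|$ for $Q\in\mathcal S$, such that
\[
|\varphi-c|\le2\sum_{Q\in\mathcal S}\osc(\varphi;Q)1_Q
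\quad\text{almost everywhere in }Q_0.
\]
\end{Lemma}

\section{Proof of Theorem \ref{main}}

We first estimate the momentum balance in a long tube of unit width. We call
$\varphi$ a \emph{bump at $(x,h)$} if $\varphi=h^{-3}\varphi_0((\cdot-x)/h)$, where
$\varphi_0$ has compact support in $B_2$, has integral one, and has Lipschitz
constant at most a fixed large absolute constant.

\begin{Lemma}\label{tube}
Let $y=x+L\nu$ with $|\nu|=1$ and $L>0$. Suppose that the $6$-neighborhood $\cT$ of
the segment $[x,y]$ satisfies $\cT\Subset\Omega$. Put
\[
D=\eta*d,\qquad v=d-D,\qquad\mu=\int_\cT m,\qquad s=\|\tau\|_{L^{3/2}(\cT)}.
\]
Assume that $\mu\le\kappa$ and that $|\nabla D|\le\kappa$ on $[x,y]$, for some
$\kappa\in(0,1]$. Then there are bumps $\varphi_x$ at $(x,1)$ and $\varphi_y$ at
$(y,1)$ such that
\[
\big|\big\langle q+\nu\cdot(S(\nabla v)-G)\nu,\ \varphi_x-\varphi_y\big\rangle\big|
\lesssim\kappa^2\mu+(\kappa\mu)^{1/3}s+s^2+V,
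\]
where
\[
V=\int_{B_2}\int_{B_2}\Big|\int_0^L\big(G(x+t\nu+z)-G(x+t\nu+z')\big)dt\Big|\,dz\,dz'.
\]
\end{Lemma}

\begin{proof}
We may assume that the segment is $[0,Le_1]$.

\emph{Step 1: local bounds.} For integers $0\le j\le L$ write
$B^j_\rho=B_\rho(je_1)$, and put $\mu_j=\int_{B^j_6}m$ and
$s_j=\|\tau\|_{L^{3/2}(B^j_6)}$. Then $\sum\mu_j\lesssim\mu$ and
$\sum s_j^{3/2}\lesssim s^{3/2}$. Define
\[
w_j=d-D(je_1),\qquad z_j=w_j-\nabla D(je_1)(\,\cdot-je_1).
\]
Both $\eta*z_j$ and $\eta*\nabla z_j$ vanish at $je_1$. The Poincar\'e and Sobolev
inequalities give
\begin{equation}\label{z}
\|z_j\|_{W^{2,1}(B^j_6)}+\|z_j\|_{L^3(B^j_6)}+\|\nabla z_j\|_{L^{3/2}(B^j_6)}
\lesssim\mu_j .
\end{equation}
Hence, on $B^j_6$,
\begin{equation}\label{w}
|w_j|\le|z_j|+6\kappa,\qquad\|w_j\|_{L^3}+\|\nabla d\|_{L^{3/2}}\lesssim\kappa .
\end{equation}
Convolution with $\eta$ preserves affine functions, so $v=z_j-\eta*z_j$. Thus, on
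$B^j_5$,
\begin{equation}\label{v}
\|v\|_{L^3}+\|\nabla v\|_{L^{3/2}}+\|\nabla^2D\|_{L^\infty}
+\|\nabla D\|_{L^\infty}^2\lesssim\mu_j,\qquad\|\nabla D\|_{L^\infty}\lesssim\kappa .
\end{equation}
Since $|d|=1$, we have $1-|D|^2=\eta*|w_j|^2-|\eta*w_j|^2$. We use this identity
and its derivative, and Lemma \ref{divform} with $a=D(je_1)$. By (\ref{w}) they
give, on $B^j_5$,
\begin{equation}\label{D}
(1-|D|^2)+|D\cdot\nabla D|\lesssim\kappa^2,\qquad|\Delta D|\lesssim\kappa^2+s_j .
\end{equation}

\emph{Step 2: good planes.} Let $\tilde z_j$ be the product of $z_j$ with a standard
cutoff that equals one on $B^j_4$ and is supported in $B^j_5$. For $k=2,3$ put
\[
a_k(t)=\sum_j\int_{\{x_k=t\}}|\nabla^2\tilde z_j|\,d\cH^2,\qquad
E_k=\{t\in\R:Ma_k(t)\le C_1\kappa\}.
\]
By (\ref{z}), $\|a_k\|_{L^1(\R)}\lesssim\kappa$. We fix the absolute constant $C_1$
so that $|\R\setminus E_k|\le\frac12$. We claim that
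\begin{equation}\label{good}
\sum_j\int_{B^j_3\cap\{x_k\in E_k\}}|\nabla v|^2\lesssim\kappa^2\mu+s^2 .
\end{equation}

Integrating the mixed derivative in the other two variables shows that
$|\tilde z_j|\le a_k(x_k)$ almost everywhere. If a ball $B$ of radius $\rho$ is
centered on a plane $\{x_k=t\}$ with $t\in E_k$, the Sobolev inequality therefore
gives
\[
\Big(\fint_B|\tilde z_j|^3\Big)^{1/3}
\lesssim\frac1\rho\int_B|\nabla^2\tilde z_j|+\fint_B|\tilde z_j|
\lesssim Ma_k(t)\lesssim\kappa .
\]
Consider the weight
\[
\omega_j=\big(1+\kappa^{-2}(M|\tilde z_j|^3)^{2/3}\big)^{-1}\le1 .
\]
We have just shown that $\omega_j\gtrsim1$ on $\{x_k\in E_k\}$. By (\ref{w}),
$|w_j|^2\omega_j\lesssim\kappa^2$ almost everywhere in $B^j_4$.

The kernel $\Gamma=\Delta^{-1}(\delta_0-\eta)$ is supported in $\overline B_1$ by
Newton's theorem, and $v=\Gamma*\Delta d$. Take $Z$ and $\tau'$ from Lemma
\ref{divform} with $a=D(je_1)$, and set them equal to zero outside $B^j_4$. Then
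\[
\nabla v=\nabla\Delta^{-1}\dv(Z-\eta*Z)+\nabla\Gamma*\tau'\qquad\text{in }B^j_3 .
\]
Apply (\ref{weight}) to the first term. Since $\nabla\Gamma\in L^{6/5}$, Young's
inequality bounds the second term in $L^2$. We obtain
\[
\int_{B^j_3}|\nabla v|^2\omega_j
\lesssim\int_{B^j_4}|w_j|^2|\nabla d|^2\omega_j+s_j^2\lesssim\kappa^2\mu_j+s_j^2 .
\]
Summing over $j$ proves (\ref{good}).

\emph{Step 3: the test field.} Let $E_k^-=E_k\cap(-1,0)$ and $E_k^+=E_k\cap(0,1)$.
The compactly supported primitive of $|E_k^-|^{-1}1_{E_k^-}-|E_k^+|^{-1}1_{E_k^+}$
takes values in $[0,1]$, is $2$-Lipschitz, and equals one at the origin. Its
integral thus lies in $[\frac12,2]$. Divide it by this integral to obtain $\chi_k$,
and put $\chi=\chi_2(x_2)\chi_3(x_3)$. Then $\partial_k\chi=0$ almost everywhere
outside $\{x_k\in E_k\}$.

Fix $0\le\beta\in C_c^\infty(-1,1)$ with $\int\beta=1$, and put
\[
\psi=1_{[0,L]}*\beta,\qquad X=\psi(x_1)\chi e_1,\qquad
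\varphi_x=\beta(x_1)\chi,\qquad\varphi_y=\beta(x_1-L)\chi .
\]
Then $X$ is supported in $\bigcup_jB^j_3$, and $\dv X=\varphi_x-\varphi_y$ is
Lipschitz. Since $D$ is smooth and $v\in W^{2,1}$,
\[
\dv\big(S(\nabla d)-S(\nabla v)\big)=\dv\big(S(\nabla D)+2S(\nabla D,\nabla v)\big)
=\Delta d\cdot\nabla D+\Delta D\cdot\nabla v .
\]
So (\ref{test}) shows that
$\langle q+S(\nabla v)_{11}-G_{11},\varphi_x-\varphi_y\rangle$ equals
\[
\sum_{k=2}^3\int\psi\,G_{1k}\,\partial_k\chi
-\sum_{k=2}^3\int\psi\,(\partial_1v\cdot\partial_kv)\,\partial_k\chi
+\int\psi\chi\,\Delta D\cdot\partial_1v+\int\psi\chi\,\Delta d\cdot\partial_1D .
\]
Call these four terms $I_1,\dots,I_4$.

\emph{Step 4: the four terms.} By Fubini's theorem,
\[
I_1=\sum_k\int\beta(z_1)\,\partial_k\chi(z)\int_0^LG_{1k}(te_1+z)\,dt\,dz .
\]
The function $\beta\,\partial_k\chi$ is bounded, is supported in $B_2$, and has
integral zero. Hence $|I_1|\lesssim V$. By (\ref{good}),
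$|I_2|\lesssim\kappa^2\mu+s^2$. By (\ref{v}), (\ref{D}) and $\mu\le\kappa\le1$,
\[
|I_3|\lesssim\sum_j(\kappa^2+s_j)\mu_j\lesssim\kappa^2\mu+(\kappa\mu)^{1/3}s .
\]
For $I_4$ we use Lagrange's identity in the form
\[
\Delta d\cdot\partial_1D=(1-|D|^2)\Delta d\cdot\partial_1D
+(D\cdot\partial_1D)(D\cdot\Delta d)+(D\times\partial_1D)\cdot(D\times\Delta d).
\]
By (\ref{D}), the first two terms contribute $O(\kappa^2\mu)$. In the third we
substitute
\[
D\times\Delta d=d\times\tau-v\times\Delta D-\dv(v\times\nabla v).
\]
By (\ref{v}), the function $\psi\chi\,D\times\partial_1D$ and its gradient are
$O(\kappa)$. After one integration by parts, the two terms containing $v$ therefore
contribute at most $C\kappa\sum\mu_j^2\lesssim\kappa^2\mu$. The term containing
$\tau$ contributes at most
\[
C\sum_j\|\nabla D\|_{L^\infty(B^j_3)}s_j\lesssim\sum_j(\kappa\mu_j)^{1/3}s_j
\lesssim(\kappa\mu)^{1/3}s .
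\]
This proves the lemma.
\end{proof}

The averages at the ends of the tube depend on $\nu$ and on the cutoff. To compare
them with $\bar q$, we show that concentrated stress is nearly isotropic in a weak
sense.

\begin{Lemma}\label{iso}
Suppose that $B_4\Subset\Omega$, that $A$ is a constant matrix, and that
\[
|A|^2+\int_{B_4}\big(m+|\nabla d-A|\big)\le\delta,\qquad
\|G\|_{L^2(B_4)}\le\gamma,
\]
where $0<\delta\le1$. Let $\sigma$ be the trace free part of $S(\nabla d)-S(A)$.
Then every matrix field $\Phi\in C^{1/2}(\R^3)$ supported in $\overline B_2$
satisfies
\[
\Big|\int\sigma:\Phi\Big|\lesssim\delta^{1/16}(\delta+\gamma)\|\Phi\|_{C^{1/2}} .
\]
\end{Lemma}

\begin{proof}
Put $R=\nabla d-A$ and $S'=S(\nabla d)-S(A)=2S(A,R)+S(R)$. Then
$\|S'\|_{L^1(B_4)}\lesssim\delta$. Let $\zeta\in C_c^\infty(B_4)$ equal one on
$B_3$, and put
\[
a(t)=\int_{\{x_1=t\}}|\nabla(\zeta R)|\,d\cH^2,\qquad E=\{t:a(t)>\delta^{1/2}\}.
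\]
Then $\|a\|_{L^1}\lesssim\delta$ and $|E|\lesssim\delta^{1/2}$. The Sobolev
inequality in the plane gives $\int_{\{x_1=t\}}|\zeta R|^2\lesssim a(t)^2$ for
almost every $t$. Hence
\begin{equation}\label{offE}
\int_{B_3\cap\{x_1\notin E\}}|S'|\lesssim\delta^{3/2}.
\end{equation}

Let $\varphi$ be smooth and supported in $\overline B_3$, with
$\|\varphi\|_{C^2}\le1$. Define $\xi=\xi(x_1)$ by $\xi''=1_E$ and
$\xi(0)=\xi'(0)=0$. Then $|\xi|+|\xi'|\lesssim\delta^{1/2}$ on $[-3,3]$. The field
$X=(-\partial_2(\xi\varphi),\partial_1(\xi\varphi),0)$ is Lipschitz and divergence
free, and
\[
\nabla X=1_E(x_1)\varphi\,e_2\otimes e_1+O(\delta^{1/2}).
\]
By (\ref{test}), $\int(S'-G):\nabla X=0$. Therefore
$|\int_{\{x_1\in E\}}S'_{21}\varphi|\lesssim\delta^{3/2}+\delta^{1/4}\gamma$.
Together with (\ref{offE}) this gives
$|\int\sigma_{21}\varphi|\lesssim\delta^{1/4}(\delta+\gamma)$.

The same estimate holds in every orthonormal frame. The trace free symmetric
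matrices are spanned by finitely many matrices $e\otimes e'+e'\otimes e$ with
$e\perp e'$. Thus
\[
\Big|\int\sigma:\Psi\Big|\lesssim\delta^{1/4}(\delta+\gamma)\|\Psi\|_{C^2}
\]
for all smooth $\Psi$ supported in $\overline B_3$. Now let $\|\Phi\|_{C^{1/2}}=1$,
and take $\Psi=\eta_\varepsilon*\Phi$ with $\varepsilon=\delta^{1/8}$. Then
$\|\Psi\|_{C^2}\lesssim\delta^{-3/16}$ and
$\|\Phi-\Psi\|_\infty\lesssim\delta^{1/16}$. Since
$\|\sigma\|_{L^1(B_4)}\lesssim\delta$, the lemma follows.
\end{proof}

\begin{Lemma}\label{end}
Let $B_{4h}(x)\Subset\Omega$. Assume that $x$ is a Lebesgue point of $\nabla d$ and
of $|\nabla d|^2$, and that $\bar q(x)$ exists. Let $q_G\in L^2$ satisfy
$\Delta q_G=\dv\dv G$ in $B_{4h}(x)$. Suppose that, for $0<\rho\le4h$,
\[
\fint_{B_\rho(x)}m\le K,\qquad\fint_{B_\rho(x)}|G|^2\le g^2,\qquad
\fint_{B_\rho(x)}|q_G|\le g,
\]
where $K>0$ and $Kh^2$ is less than a small absolute constant. Put $v=d-\eta_h*d$.
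Then, for every unit vector $\nu$ and every bump $\varphi$ at $(x,h)$,
\[
\big|\big\langle q+\nu\cdot(S(\nabla v)-G)\nu,\ \varphi\big\rangle-\bar q(x)\big|
\lesssim\mathcal E:=(Kh^2)^{1/16}K+g .
\]
\end{Lemma}

\begin{proof}
Take $x=0$ and $A=\nabla d(0)$. Then $|A|^2\le K$. Summing the Poincar\'e inequality
over dyadic scales gives $\fint_{B_\rho}|\nabla d-A|\lesssim K\rho$ for $\rho\le4h$.
Let $S'$ and $\sigma$ be as in Lemma \ref{iso}, and put $\pi=q+\frac13\tr S'$. Then
\begin{equation}\label{pi}
\dv(\sigma+\pi I-G)=0,\qquad\lim_{\rho\to0}\langle\pi,\eta_\rho\rangle=\bar q(0).
\end{equation}
After scaling by $\rho\le h$, Lemma \ref{iso} applies with $\delta=CK\rho^2$ and
$\gamma=Cg\rho^2$. It gives
\begin{equation}\label{isor}
\Big|\rho^{-3}\int\sigma:\Phi(\cdot/\rho)\Big|
\lesssim(K\rho^2)^{1/16}(K+g)\|\Phi\|_{C^{1/2}} .
\end{equation}

Put $D=\eta_h*d$. On $B_{2h}$ we have $|\nabla D-A|\lesssim Kh\le K^{1/2}$, and
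$\fint_{B_{2h}}|\nabla v|\lesssim Kh$. Since
\[
S'-S(\nabla v)=S(\nabla D)-S(A)+2S(\nabla D,\nabla v),
\]
we get $\fint_{B_{2h}}|S'-S(\nabla v)|\lesssim K^{3/2}h\le\mathcal E$. Also
$q+\nu\cdot S'\nu=\pi+\nu\cdot\sigma\nu$. By (\ref{isor}) it therefore suffices to
prove that $|\langle\pi,\varphi\rangle-\bar q(0)|\lesssim\mathcal E$.

The function $\varphi_0-\eta$ has integral zero and is bounded in $W^{1,6}_0(B_2)$.
By Bogovski\u\i's theorem \cite[Section III.3]{Ga}, it equals $\dv X_0$ for some
$X_0$ bounded in $W^{2,6}_0(B_2)\subset C^{1,1/2}$. Testing (\ref{pi}) with
$h^{-2}X_0(\cdot/h)$ and using (\ref{isor}), we obtain
$|\langle\pi,\varphi-\eta_h\rangle|\lesssim\mathcal E$.

The function $\theta=\Delta^{-1}(\eta-\eta_{1/2})$ is smooth and supported in
$\overline B_1$. Since $\Delta(\pi-q_G)=-\dv\dv\sigma$,
\[
|\langle\pi-q_G,\eta_\rho-\eta_{\rho/2}\rangle|
=\Big|\rho^{-3}\int\sigma:(\nabla^2\theta)(\cdot/\rho)\Big|
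\lesssim(K\rho^2)^{1/16}(K+g).
\]
Sum over $\rho=2^{-i}h$, $i\ge0$, and use $|\langle q_G,\eta_\rho\rangle|\lesssim g$
and (\ref{pi}). This gives $|\langle\pi,\eta_h\rangle-\bar q(0)|\lesssim\mathcal E$.
\end{proof}

We now apply these lemmas to a typical pair of points in a cube.

\begin{Lemma}\label{cube}
There is an absolute constant $c_0\in(0,1)$ with the following property. Suppose
that $B_8\Subset\Omega$, that $K>0$, and that
\[
\int_{B_8}m\le K,\qquad\|G\|_{L^2(B_8)}\le g,\qquad\|\tau\|_{L^{3/2}(B_8)}\le\Lambda .
\]
Put $N=K^{1/2}+K$ and $Q=[-\frac12,\frac12]^3$. If $0<h\le1$ and $Nh\le c_0$, then
\begin{equation}\label{osc}
\osc(\bar q;Q)\lesssim\big(N^2h+(Kh^2)^{1/16}\big)K+gh^{-1/2}
+(NK)^{1/3}\Lambda+\Lambda^2 .
\end{equation}
\end{Lemma}

\begin{proof}
Replace $m$, $G$ and $\tau$ by zero outside $B_8$, and put $q_G=\cR G$. Then
$\|q_G\|_2\lesssim g$. For $x,y\in Q$, let $\cT_{xy}\subset B_7$ be the
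$6h$-neighborhood of $[x,y]$. For fixed $x$ and $z$, the set of $y\in Q$ with
$z\in\cT_{xy}$ has measure $\lesssim h^2|x-z|^{-2}$. By Fubini's theorem,
\begin{equation}\label{avg}
\int_Q\int_Q\Big(\int_{\cT_{xy}}m\Big)dx\,dy\lesssim Kh^2,\qquad
\int_Q\int_Q\Big(\int_{\cT_{xy}}|\tau|^{3/2}\Big)dx\,dy\lesssim\Lambda^{3/2}h^2 .
\end{equation}

Next put
\[
\mathcal G_{z,z'}(x,e)=\int_0^1\big(G(x+te+hz)-G(x+te+hz')\big)dt,\quad
V_{xy}=\frac1h\int_{B_2}\int_{B_2}|\mathcal G_{z,z'}(x,y-x)|\,dz\,dz'.
\]
For $z,z'\in B_2$, Plancherel's theorem in $x$ gives
\begin{align*}
\int_{B_2}\int_{\R^3}|\mathcal G_{z,z'}(x,e)|^2dx\,de
&\lesssim\int|\hat G(\xi)|^2\min(1,h^2|\xi|^2)
\int_{B_2}\min(1,|e\cdot\xi|^{-2})\,de\,d\xi\\
&\lesssim\int|\hat G(\xi)|^2\,\frac{\min(1,h^2|\xi|^2)}{|\xi|}\,d\xi
\lesssim hg^2 .
\end{align*}
By Minkowski's inequality, $\|V_{xy}\|_{L^2(Q\times Q)}\lesssim gh^{-1/2}$.

We combine this with (\ref{avg}), Chebyshev's inequality and the maximal theorem.
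Outside a subset of $Q\times Q$ of measure at most $1/64$, the pair $(x,y)$ has the
following properties. The two points are distinct, and
\[
\int_{\cT_{xy}}m\lesssim Kh^2,\qquad
\|\tau\|_{L^{3/2}(\cT_{xy})}\lesssim\Lambda h^{4/3},\qquad V_{xy}\lesssim gh^{-1/2}.
\]
Moreover, if $c_0$ is small, both points satisfy the hypotheses of Lemma \ref{end}
with $CK$ and $Cg$ in place of $K$ and $g$. Here we used $Kh^2\le c_0^2$.

Fix such a pair. On $[x,y]$ we have
\[
|\eta_h*\nabla d|\le|\eta_h*\nabla d(x)|+Ch^{-2}\int_{\cT_{xy}}|\nabla^2d|\lesssim N .
\]
After scaling by $h$ as in (\ref{scale}), Lemma \ref{tube} applies with
\[
\mu\lesssim Kh,\qquad\kappa=CNh,\qquad s\lesssim\Lambda h^{4/3},\qquad
V\lesssim h^2V_{xy},
\]
where $\kappa\le1$ if $c_0$ is small. Scaling back multiplies its estimate by
$h^{-2}$. So the averages in Lemma \ref{end}, taken against suitable bumps at
$(x,h)$ and $(y,h)$, differ by at most
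\[
C\big(N^2Kh+(NK)^{1/3}\Lambda+\Lambda^2h^{2/3}+gh^{-1/2}\big).
\]
By Lemma \ref{end}, $|\bar q(x)-\bar q(y)|$ is bounded by a constant times the right
side of (\ref{osc}). By Fubini's theorem there is a point $y$ for which this holds
for all $x\in Q$ outside a set of measure less than $1/32$.
\end{proof}

For the rest of this section, fix an open set $U\Subset\Omega$ and put $H=|G|+|f|$.
Constants may now depend on $U$, $\|m\|_{L^1(U)}$, $\|b\|_{L^6(U)}$ and
$\|H\|_{L^2(U)}$.

\begin{Lemma}\label{L1}
We have $q\in L^1_\loc(U)$. If $r\le\frac14$ and $B_{64r}(x)\subset U$, then
\[
\inf_{c\in\R}\frac1r\int_{B_{2r}(x)}|q-c|\lesssim r^{1/64}\big(1+\Theta(x,64r)\big).
\]
\end{Lemma}

\begin{proof}
Let $Q$ be a cube of side $\ell\le1$ such that the concentric ball $B_Q$ of radius
$8\ell$ lies in $U$. After scaling by $\ell$, Lemma \ref{cube} applies with
\[
K=\frac1\ell\int_{B_Q}(1+m),\qquad g=\ell^{1/2}\|H\|_{L^2(B_Q)},\qquad
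\Lambda=\|\tau\|_{L^{3/2}(B_Q)} .
\]
By (\ref{H1}) and H\"older's inequality,
\[
K\lesssim\ell^{-1},\qquad g\lesssim\ell^{1/2},\qquad\Lambda\lesssim(\ell K)^{1/2}+g .
\]
Choose
\[
h=c_0\min(1,\ell^{1/4}N^{-2}).
\]
Then $Nh\le c_0$ and $Kh^2\le N^2h\le\ell^{1/4}$. So the first term in (\ref{osc})
is at most $2\ell^{1/64}K$. For the other terms we have
\begin{align*}
gh^{-1/2}&\lesssim g+g\ell^{-1/8}(K^{1/2}+K)\lesssim g+g\ell^{-1/4}K
\lesssim g+\ell^{1/4}K,\\
(NK)^{1/3}\Lambda&\lesssim(K^{1/2}+K^{2/3})\big((\ell K)^{1/2}+g\big)
\lesssim\ell^{1/2}(K+K^{7/6})+g(1+K)\lesssim g+\ell^{1/3}K,\\
\Lambda^2&\lesssim g+\ell K .
\end{align*}
Scaling back multiplies the oscillation by $\ell^{-2}$. We conclude that
\begin{equation}\label{oscQ}
\osc(\bar q;Q)\lesssim\ell^{1/64}\fint_{B_Q}(1+m)+\Big(\fint_{B_Q}H^2\Big)^{1/2}.
\end{equation}

Apply Lemma \ref{lerner} on the cube $Q_0$ with center $x$ and side $4r$. For the
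dyadic subcubes $Q$ of a given generation, the balls $B_Q$ have bounded overlap and
lie in $B_{32r}(x)$. Hence the first term of (\ref{oscQ}) can be summed over all
dyadic subcubes. For the second term we use the disjoint sets $E_Q$ and Kolmogorov's
inequality. This yields
\begin{align*}
\int_{Q_0}|\bar q-c|
&\lesssim\sum_{i\ge0}(2^{-i}r)^{1/64}\int_{B_{32r}(x)}(1+m)
+\int_{Q_0}\big(M(H^21_U)\big)^{1/2}\\
&\lesssim r^{1/64}\int_{B_{32r}(x)}(1+m)+r^{3/2}.
\end{align*}
By Lemma \ref{ident}, $q=\bar q$ in the interior of $Q_0$. Lemma \ref{W21} now gives
the stated estimate.
\end{proof}

The last lemma is the usual small energy estimate, under a hypothesis on all balls.

\begin{Lemma}\label{holder}
There is $\varepsilon>0$ with the following property. If $B_0\subset U$ is a ball
and $\Theta(x,\rho)\le\varepsilon$ whenever $B_\rho(x)\subset B_0$, then $d$ is
locally H\"older continuous in $B_0$.
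\end{Lemma}

\begin{proof}
For a ball $B$ of radius $\rho$, put $\Phi(B)=\rho^{-1}\|\nabla d\|_{L^{3/2}(B)}$.
Let $\Phi^*(B)$ be the supremum of $\Phi$ over the balls contained in $B$. Then
$\Phi^*(B_0)\lesssim\varepsilon^{1/2}$.

Suppose that $2B\subset B_0$, and let $a=\fint_Bd$. The Poincar\'e and
John--Nirenberg inequalities give $(\fint_B|d-a|^6)^{1/6}\lesssim\Phi^*(2B)$. With
$Z$ and $\tau'$ from Lemma \ref{divform}, put
$d'=\Delta^{-1}(\dv(1_BZ)+1_B\tau')$. Then $d-d'$ is harmonic in $B$, and
\[
\rho^{-1}\|\nabla d'\|_{L^{3/2}(B)}
\lesssim\rho^{-1}\|d-a\|_{L^6(B)}\|\nabla d\|_{L^2(B)}+\|\tau\|_{L^{3/2}(B)}
\lesssim\varepsilon^{1/2}\Phi^*(2B)+\rho^{1/2}.
\]
For $0<\theta\le\frac12$, the interior gradient estimate for $d-d'$ gives
\[
\Phi(\theta B)\le C\big(\theta+\theta^{-1}\varepsilon^{1/2}\big)\Phi^*(2B)
+C\theta^{-1}\rho^{1/2}.
\]
Choose $\theta$ and then $\varepsilon$ so that the coefficient of $\Phi^*(2B)$ is at
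most $\frac12$. Every ball in $B_{\theta r/4}(x)$ has the form $\theta B$ with
$2B\subset B_r(x)$. Therefore
\[
\Phi^*(B_{\theta r/4}(x))\le\tfrac12\Phi^*(B_r(x))+Cr^{1/2}
\quad\text{whenever }B_r(x)\subset B_0 .
\]
Iteration gives $\Phi(B_r(x))\le Cr^\alpha$ for some $\alpha>0$, locally uniformly
in $B_0$. Morrey's lemma finishes the proof.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
Choose $U$ containing the given compact set, and translate a point $x$ of that set
to the origin. Write $\Theta(r)=\Theta(0,r)$. Let $\zeta$ be smooth and
nonincreasing, with $\zeta=1$ on $[0,1]$ and $\zeta=0$ on $[2,\infty)$. Put
\[
\widetilde\Theta(r)=\frac1r\int\zeta(|y|/r)|\nabla d|^2dy,\qquad
X(y)=\zeta(|y|/r)\,y .
\]
Then $\Theta(r)\le\widetilde\Theta(r)\le2\Theta(2r)$. A direct computation gives
\[
\int S(\nabla d):\nabla X=\frac{r^2}2\widetilde\Theta'(r)
+\int\frac{|y|}r\,\zeta'(|y|/r)\Big|\frac{\partial d}{\partial|y|}\Big|^2
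\le\frac{r^2}2\widetilde\Theta'(r).
\]
By (\ref{test}), the left side equals $\int G:\nabla X-\int(q-c)\dv X$ for every
constant $c$. Lemma \ref{L1} and the bound $\int_{B_{2r}}|G|\lesssim r^{3/2}$ give,
for small $r$,
\begin{equation}\label{ode}
\widetilde\Theta'(r)\ge-Cr^{-1+1/64}\big(1+\Theta(64r)\big).
\end{equation}

Let $0<\rho\le r\le r_0$, and put $\Theta^*=\sup_{[\rho,r]}\Theta<\infty$. If
$t\in[r/64,r]$, then $\Theta(t)\le64\Theta(r)$. If $t\in[\rho,r/64]$, we integrate
(\ref{ode}) from $t$ to $r/64$ and use $\widetilde\Theta(r/64)\le64\Theta(r)$.
Together these give
\[
\Theta^*\le64\Theta(r)+Cr^{1/64}(1+\Theta^*).
\]
For small $r_0$ the term containing $\Theta^*$ on the right can be absorbed. This
proves the second inequality in (\ref{mono}). In particular $\Theta$ is locally
uniformly bounded, and the first inequality follows from Lemma \ref{L1}.

Since $|\nabla d|^2\in L^1_\loc$, the standard covering argument shows that
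$\lim_{r\to0}\Theta(x_0,r)=0$ for $\cH^1$ almost every $x_0\in\Omega$. Fix such a
point. If $r$ is small and $B_\rho(x)\subset B_r(x_0)$, then (\ref{mono}) gives
\[
\Theta(x,\rho)\le C\big(2\Theta(x_0,2r)+r^{1/64}\big)\le\varepsilon .
\]
By Lemma \ref{holder}, $d$ is H\"older continuous near $x_0$. The set of points near
which $d$ is H\"older continuous is open, and we have shown that its complement has
$\cH^1$ measure zero.
\end{proof}

\section{Proof of Theorems \ref{steady}, \ref{static} and \ref{stokes}}

All three statements are local, so we may assume that $\Omega$ is a ball and that
$F$ is bounded.

\begin{proof}[\bf Proof of Theorem \ref{steady}]
By the Sobolev inequality, $u\in L^6_\loc$. So (\ref{H1}) holds with
$\tau=u\cdot\nabla d$, $b=u$ and $f=0$. By de Rham's theorem, (\ref{H2}) holds for
some distribution $q$, with
\[
G=\nabla u-u\otimes u+\nabla\Delta^{-1}(1_\Omega F)\in L^2_\loc .
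\]
Theorem \ref{main} gives a relatively closed set $\Sigma$ with $\cH^1(\Sigma)=0$
outside which $d$ is continuous. It remains to prove higher regularity there.

Let $B_\rho$ be a small ball centered in a fixed compact subset of
$\Omega\setminus\Sigma$. Let $d^0$ be the harmonic function in $B_\rho$ with the
boundary values of $d$. Testing (\ref{el3}) with $d-d^0$ and using the Sobolev
inequality, we get
\[
\int_{B_\rho}|\nabla(d-d^0)|^2
\lesssim\big(\|d-d^0\|_{L^\infty(B_\rho)}+\|u\|_{L^3(B_\rho)}^2\big)
\int_{B_\rho}|\nabla d|^2 .
\]
By the maximum principle, the factor in parentheses tends to zero uniformly as
$\rho\to0$. Hence
\[
\int_{B_{\theta\rho}}|\nabla d|^2\le C\big(\theta^3+o(1)\big)\int_{B_\rho}|\nabla d|^2
\qquad(0<\theta<1).
\]
Iteration gives $\int_{B_\rho}|\nabla d|^2\le C\rho^{5/2}$. Since
$\|u\|_{L^2(B_\rho)}\le C\rho$, equation (\ref{el3}) yields
$\int_{B_\rho}|\Delta d|\le C\rho^{9/4}$. As $9/4>2$, the representation by the
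Newtonian potential shows that $\nabla d$ is locally bounded in
$\Omega\setminus\Sigma$. Thus $d\in W^{2,6}_\loc(\Omega\setminus\Sigma)$.

Now (\ref{el1})--(\ref{el2}) is a Stokes system in $\Omega\setminus\Sigma$ with right
side in $L^{3/2}_\loc$. So $u\in W^{2,3/2}_\loc\subset W^{1,3}_\loc$ there. The
right side is then in $L^p_\loc$ for all $p<3$, and after one more step it is in
$L^6_\loc$. Hence $u$ and $d$ are in $C^{1,1/2}_\loc(\Omega\setminus\Sigma)$. The
Schauder estimates for the Laplace and Stokes equations, applied alternately, show
that they are smooth there.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{static}]
The pair $(0,d)$ is a weak solution with $F=0$, and (\ref{H2}) holds with $G=0$. By
Theorem \ref{steady}, $d$ is a smooth harmonic map in $\Omega\setminus\Sigma$. In
this set
\[
\nabla q=-\dv S(\nabla d)=-\Delta d\cdot\nabla d=0 .
\]
The set $\Omega\setminus\Sigma$ is connected, because $\Sigma$ is relatively closed
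and $\cH^2(\Sigma)=0$. So $q$ is constant on it. By Theorem \ref{main}, $q$ is a
locally integrable function on all of $\Omega$. It is therefore constant as a
distribution, and $\dv S(\nabla d)=0$ in $\Omega$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{stokes}]
Put $\tau=\Delta d+|\nabla d|^2d\in L^2(\Omega\times(0,T))$. Neither this identity
nor the momentum equation contains a time derivative. Test them with products of a
function of $t$ and a member of a countable $C^1$ dense family of spatial test
fields, taken divergence free for the momentum equation. It follows that, for almost
every $t$, the map $d(\cdot,t)$ satisfies (\ref{H1})--(\ref{H2}) with $b=0$,
$f=\tau(\cdot,t)$ and $G=\nabla u(\cdot,t)$. Theorem \ref{main} applies at each such
time.
\end{proof}

\end{document}
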